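\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\g}{\mathrm g}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Jac}{\mathcal J}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{Almost isotropic K\"ahler manifolds: a short proof and a correction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Riemannian manifold is \textit{almost isotropic} if there is a function $\kappa$ such that every Jacobi operator at $p$ differs from $\kappa(p)\Id$ by an operator of rank at most one. Schmidt, Shankar, and Spatzier stated that on a complete and simply connected almost isotropic K\"ahler manifold of dimension $d=2n\geq4$ the function $\kappa$ is constant, and that the manifold is $\CC\mathbf P^n$, is $\CC\mathbf H^n$, or has its nonflat part foliated by copies of $\CC^{n-1}$.

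We give a short proof for $d\geq6$, and for $d=4$ when $\kappa$ is constant. The remaining assertion, that $\kappa$ must be constant when $d=4$, is false: the Eguchi--Hanson metric is a counterexample. When $\kappa=0$ we obtain more than was stated, namely that the manifold is globally the product of a surface and $\CC^{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\g)$ be a smooth Riemannian manifold with curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and write $R(x,y,z,w)=\langle R(x,y)z,w\rangle$. The curvatures of the planes through a unit vector $v$ are recorded by its \textit{Jacobi operator} $\Jac_v=R(\cdot,v)v$, a symmetric operator on $v^\perp$. By Schur's theorem, if $M$ is connected of dimension at least three and $\Jac_v=\kappa(p)\Id$ for all $p$ and all unit $v\in T_pM$, then $\kappa$ is constant. The Jacobi operators of $\CC\mathbf P^n$ and $\CC\mathbf H^n$ fail to be scalar in just one direction, which suggests the following notion from \cite{sss}.
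\vskip 3pt

\noindent\textbf{Definition.} The curvature tensor at $p$ is \textit{almost isotropic} with constant $\kappa(p)$ if $\Jac_v-\kappa(p)\Id$ has rank at most one for all unit vectors $v\in T_pM$. The manifold is \textit{almost isotropic} if this holds at every point.
\vskip 3pt

The main theorem of Schmidt, Shankar, and Spatzier \cite{sss} is a version of Schur's theorem for K\"ahler manifolds of this kind. We prove it in the following form.

\begin{mainthm}\label{main}
Let $M$ be an almost isotropic K\"ahler manifold of real dimension $d=2n\geq4$ that is connected, simply connected, and complete. If $d\geq6$, then $\kappa$ is constant. Whenever $\kappa$ is constant, including when $d=4$, the following hold.
\begin{enumerate}
\item If $\kappa>0$, then $M$ is isometric to $\CC\mathbf P^n$ with holomorphic curvature $4\kappa$.
\item If $\kappa<0$, then $M$ is isometric to $\CC\mathbf H^n$ with holomorphic curvature $4\kappa$.
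\item If $\kappa=0$, then $M$ is isometric to $\Sigma\times\CC^{n-1}$ for a complete surface $\Sigma$. In particular, the set $\OO$ of nonisotropic points carries a parallel distribution of dimension $d-2$ whose leaves are complete, totally geodesic, and isometric to $\CC^{n-1}$.
\end{enumerate}
\end{mainthm}

Here a point is \textit{nonisotropic} if its sectional curvatures are not all equal. Theorem \ref{main} differs from the statement in \cite{sss} in two ways. First, the global product in (3) is stronger. It is due to Abe \cite[Theorem 8]{abe} for real analytic metrics, and the smooth case is left open in \cite{sss}. Second, \cite{sss} asserts that $\kappa$ is constant for $d=4$ as well. That assertion is false, and prescribing the sign of $\kappa$ does not repair it.

\begin{mainthm}\label{examples}
The Eguchi--Hanson metric on $T^*\CC\mathbf P^1$ is a complete almost isotropic K\"ahler metric with nonconstant $\kappa$. There are also such metrics on $\CC^2$, some with $\kappa>0$ everywhere and some with $\kappa<0$ everywhere.
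\end{mainthm}

The error is in the proof of \cite[Proposition 5.2]{sss}. The term $(\nabla_{\bar v_1}R)(v_2,v_1,v_1,v_2)$ in the Bianchi identity there contributes the derivative $\bar v_1(\kappa)$, which is missing from equation (5.3) of that paper. The curvature of the Eguchi--Hanson metric is itself well known. Four-manifolds whose Jacobi eigenvalues depend on the point but not on the direction arise in work on Osserman's conjecture \cite{gsv} and on generalized complex space forms \cite{ol}.

The argument in \cite{sss} passes through three classifications: totally geodesic distributions on spheres (extending a theorem of Hangan and Lutz), all almost isotropic curvature tensors, and the K\"ahler ones among them. Zhang \cite[Lemma 8.5]{zh} has recently used unique factorization to classify the nonnegatively curved tensors with Jacobi operators of rank at most one, which offers a shortcut to the second step. We bypass the first two steps altogether. A single holomorphic plane of extremal curvature and a $2\times2$ determinant give the K\"ahler tensors directly.

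To state the outcome, let $(V,\langle\cdot,\cdot\rangle,J)$ be a Hermitian vector space of real dimension $2n\geq4$. An algebraic curvature tensor $R$ on $V$ is \textit{K\"ahler} if each $R(x,y)$ commutes with $J$. Such a tensor is determined by its holomorphic curvatures $H(v)=R(v,Jv,Jv,v)$, $|v|=1$ \cite[Chapter IX, \S7]{kn}. For a complex subspace $W$, let $R_W$ be the K\"ahler tensor of constant holomorphic curvature $1$ on $W$, pulled back to $V$ by orthogonal projection. Thus
\begin{equation}\label{model}
4R_W(w,v)v=|v|^2w-\langle w,v\rangle v+3\langle w,Jv\rangle Jv\qquad\text{for }v,w\in W.
\end{equation}

\begin{mainthm}\label{algebraic}
Let $R$ be a K\"ahler algebraic curvature tensor on $V$. If $R$ is almost isotropic with constant $\kappa$, then there are a holomorphic plane $P$, with orthogonal complement $N$, and real numbers $\alpha,\beta$ such that
\begin{gather}
R=4\kappa R_V+\alpha R_P+\beta R_N,\label{form}\\
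(3\kappa+\alpha)(3\kappa+\beta)=9\kappa^2.\label{det}
\end{gather}
If $\kappa=0$ or $n\geq3$, these can be chosen with $\beta=0$. Conversely, if $n=2$, then \eqref{form} and \eqref{det} imply that $R$ is almost isotropic with constant $\kappa$.
\end{mainthm}

This is the pointwise K\"ahler classification of \cite{sss} in different parameters. Tensors of the form \eqref{form} have quasi-constant holomorphic curvature in the sense of \cite{gm}.

Theorem \ref{algebraic} is proved in Section \ref{normal}. Section \ref{four} proves Theorem \ref{examples} and is not used afterwards. Section \ref{distributions} studies how $P$ and $N$ vary over $M$, and Section \ref{conclusion} deduces Theorem \ref{main}. Beyond standard curvature identities, its proof quotes only de Rham's decomposition theorem and the uniqueness of complex space forms.

\section{A normal form for the curvature tensor.}\label{normal}

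This section proves Theorem \ref{algebraic}. Passing to an extremum of $H$ is a classical device, familiar from Berger's work on holomorphic pinching \cite{ber}. The use of semidefiniteness below corresponds to \cite[Lemma 3.4]{sss}.

\begin{lemma}\label{sum}
Let $Q$ be a K\"ahler algebraic curvature tensor, $P$ a holomorphic plane, and $N=P^\perp$. If $Q(x,y)x=Q(x,y)y=0$ for all $x\in P$ and $y\in N$, then $Q$ is the direct sum of its restrictions to $P$ and $N$.
\end{lemma}

\begin{proof}
Let $0\neq x\in P$ and $y\in N$. The skew symmetric operator $Q(x,y)$ kills $x$ and commutes with $J$, so it kills $P$ and preserves $N$. Since $Q(x,y)y=0$, the trilinear form $Q(x,\cdot,\cdot,\cdot)$ on $N$ is alternating, so it vanishes by the first Bianchi identity. Hence $Q(x,y)=0$. The Bianchi identity then gives $Q(x,x')y=Q(y,y')x=0$ for all $x'\in P$ and $y'\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
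If $H\equiv\kappa$, then $R=\kappa R_V$, and $\Jac_v$ has the eigenvalue $\kappa/4$ with multiplicity at least two. Hence $\kappa=0$ and $R=0$, and we take $\alpha=\beta=0$.

Otherwise, choose a holomorphic plane $P$ on which $|H-\kappa|$ is largest. Write $\sec(P)=4\kappa+\alpha$, so that $3\kappa+\alpha\neq0$. Let $x\in P$ and $y\in N$ be unit vectors. As $H$ has an extremum at $x$,
$$0=\frac{d}{dt}\Big|_{t=0}H\big(\cos(t)x+\sin(t)y\big)=4R(Jx,x,x,Jy).$$
This holds for all $y$, so $Jx$ is an eigenvector of $\Jac_x$, with eigenvalue $\sec(P)\neq\kappa$. The rank condition now forces $\Jac_xy=\kappa y$. In particular $\langle(\Jac_y-\kappa\Id)x,x\rangle=0$. A symmetric operator of rank at most one is semidefinite, so $\Jac_yx=\kappa x$ as well. By \eqref{model}, Lemma \ref{sum} applies to $Q=R-4\kappa R_V$. The restriction of $Q$ to $P$ is $\alpha R_P$.

Put $\beta=H(y)-4\kappa$ and $v=(x+y)/\sqrt2$. For $w=\sqrt2\,(sJx+tJy)\in v^\perp$, the splitting of $Q$ and \eqref{model} give
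\begin{equation}\label{binary}
\langle(\Jac_v-\kappa\Id)w,w\rangle=3\kappa(s+t)^2+\alpha s^2+\beta t^2.
\end{equation}
This binary form has rank at most one, and the vanishing of its determinant is \eqref{det}. Since $3\kappa+\alpha\neq0$, equation \eqref{det} determines $\beta$ independently of $y$. So the restriction of $Q$ to $N$ is $\beta R_N$, proving \eqref{form}. If $\kappa=0$, then \eqref{det} gives $\beta=0$. If $n\geq3$, then $\Jac_y-\kappa\Id$ acts as $\beta/4$ on $N\cap\spn(y,Jy)^\perp$, which has dimension at least two, and again $\beta=0$.

For the converse, let $n=2$ and write an arbitrary unit vector as $v=v_P+v_N$. If \eqref{form} holds, then \eqref{binary} holds for all $w\in v^\perp$ with $s=\langle w,Jv_P\rangle$ and $t=\langle w,Jv_N\rangle$. By \eqref{det}, this form has rank at most one.
\end{proof}

\section{Four dimensional examples with nonconstant $\kappa$.}\label{four}

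The examples in this section are rotationally symmetric. This makes \eqref{form} automatic and leaves only \eqref{det} to be checked.

\begin{lemma}\label{invariant}
At each point $p$, the curvature tensor of a $U(2)$-invariant K\"ahler metric on $\CC^2\setminus\{0\}$ has the form \eqref{form}, with $P=\CC p$, for some real numbers $\kappa,\alpha,\beta$.
\end{lemma}

\begin{proof}
The quartic $R(v,Jv,Jv,v)$ is invariant under unit complex scalars and under the stabilizer of $p$, which fixes $P$ pointwise and rotates $N$. It is therefore a quadratic form in $|v_P|^2$ and $|v_N|^2$, and can be written as $4\kappa|v|^4+\alpha|v_P|^4+\beta|v_N|^4$. This quartic determines $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
The Eguchi--Hanson metric \cite{eh,ca} is a complete, Ricci flat, nonflat K\"ahler metric on the simply connected manifold $T^*\CC\mathbf P^1$, and its curvature tends to zero at infinity. Off the zero section it is the quotient by $\pm1$ of a $U(2)$-invariant K\"ahler metric on $\CC^2\setminus\{0\}$, so Lemma \ref{invariant} applies there. For $n=2$ the tensor \eqref{form} has Ricci eigenvalues $6\kappa+\alpha$ and $6\kappa+\beta$. Hence $\alpha=\beta=-6\kappa$, and \eqref{det} holds. By Theorem \ref{algebraic}, every Jacobi operator has eigenvalues $\kappa,\kappa,-2\kappa$, and this persists on the zero section by continuity. The function $\kappa$ tends to zero at infinity and is not identically zero, so it is not constant.

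For the metrics on $\CC^2$ we use Calabi's ansatz \cite{ca}. Let $\sigma_1,\sigma_2,\sigma_3$ be the standard orthonormal coframe of the unit three-sphere, with $\sigma_3$ dual to the Hopf field. Let $f$ be smooth on $[0,\infty)$ with $f(0)=0$ and $\sup|f|<2$, and put $\varphi(z)=z(2+f(z))$. Then
$$\g=\varphi^{-1}dz^2+\varphi\,\sigma_3^2+2z(\sigma_1^2+\sigma_2^2)$$
is a $U(2)$-invariant K\"ahler metric on $\CC^2\setminus\{0\}$, where $z$ is related to the position $p$ by $d\log|p|=dz/\varphi$. It extends smoothly over the origin since $\varphi'(0)=2$, and it is then complete since $\varphi\leq4z$. Put $A=\sqrt\varphi$ and $B=\sqrt{2z}$, and let a dot denote the unit radial derivative $A\,d/dz$. The radial curvature equation and the Gauss equation for the Berger spheres $z=\text{const}$ give
$$\kappa=-\frac{\ddot B}{B}=-\frac{f'}4,\qquad \sec(P)=-\frac{\ddot A}{A}=-\frac{\varphi''}2,\qquad \sec(N)=\frac{4-\dot B^2}{B^2}-\frac{3A^2}{B^4}=-\frac fz.$$
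Now let $u=\sqrt{1+z}$ and $f=-c(u-1)(3u+1)/(u+1)^2$, where $0<|c|<2/3$. Then
$$\kappa=\frac{c}{(1+u)^3},\qquad 3\kappa+\alpha=\sec(P)-\kappa=\frac{3\kappa}u,\qquad 3\kappa+\beta=\sec(N)-\kappa=3\kappa u.$$
So \eqref{det} holds, and the metric is almost isotropic, at the origin by continuity. The function $\kappa$ is nonconstant and has the sign of $c$.
\end{proof}

\section{The distributions $P$ and $N$ when $\kappa$ is constant.}\label{distributions}

Throughout this section, $M$ is a complete and connected almost isotropic K\"ahler manifold of dimension $2n\geq4$ with $\kappa$ constant. Since $R_{TM}$ is parallel, the tensor $Q=R-4\kappa R_{TM}=\alpha R_P+\beta R_N$ satisfies the second Bianchi identity. Let $\pi$ denote orthogonal projection onto $P$.

\begin{lemma}\label{bianchi}
On an open set where $P$ is smooth and $\alpha\neq0$, the distribution $N$ is totally geodesic: if $Y$ and $Z$ are sections of $N$, then so is $\nabla_YZ$.
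\end{lemma}

\begin{proof}
For a local unit section $X$ of $P$,
$$(\nabla_YQ)(X,JX)Z+(\nabla_XQ)(JX,Y)Z+(\nabla_{JX}Q)(Y,X)Z=0.$$
As $Q$ vanishes whenever one argument is in $P$ and another is in $N$, this reduces to
$$Q(X,JX)\nabla_YZ+Q(\nabla_XJX,Y)Z+Q(Y,\nabla_{JX}X)Z=0.$$
The first term is $-\alpha J\pi\nabla_YZ\in P$, and the other two lie in $N$.
\end{proof}

The next proof follows the plan of \cite[Proposition 5.2]{sss}, which is sound once $\kappa$ is known to be constant.

\begin{proposition}\label{surface}
If $n=2$ and $\kappa\neq0$, then $R=4\kappa R_{TM}$.
\end{proposition}

\begin{proof}
Suppose that $Q\neq0$ at $p$, and hence near $p$. By \eqref{det}, $\alpha$ and $\beta$ are both nonzero there. Extend a unit vector of $P_p$ to a smooth vector field $X$. The smooth field of operators $JQ(X,JX)$ acts by a scalar on each of $P$ and $N$, and the two scalars differ near $p$. So $P$ and $N$, labelled consistently, are smooth near $p$. Their roles are symmetric when $n=2$, so both are totally geodesic by Lemma \ref{bianchi}. As they are orthogonal complements, both are parallel. Then $R(y,x)x\in P$ for unit vectors $x\in P$ and $y\in N$, which contradicts $R(y,x)x=\kappa y$.
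\end{proof}

For the rest of the section let $\kappa=0$, so that $R=\alpha R_P$. The Ricci operator is $\alpha\pi$. Hence $\alpha$ is smooth on $M$, being half the scalar curvature, and $P$ and $N$ are smooth on $\OO=\{\alpha\neq0\}$.

The next lemma belongs to the classical theory of nullity distributions; see \cite{abe,ma}, the Jacobi field approach of \cite{do}, and \cite[Section 3]{fz} for formula \eqref{volume}. We include a proof, in which that one formula yields both completeness and parallelism.

\begin{lemma}\label{parallel}
The distribution $N$ is parallel on $\OO$. A geodesic that starts in $\OO$ tangent to $N$ stays in $\OO$ for all time, and $\alpha$ is constant along it.
\end{lemma}

\begin{proof}
Let $T$ be a section of $N$ near $p\in\OO$, and define $C:P_p\to P_p$ by $Cx=\pi\nabla_xT$. Put $\phi_t(q)=\exp_q(tT_q)$ and $\gamma(t)=\phi_t(p)$, and let $I$ be the largest interval about $0$ with $\gamma(I)\subset\OO$. By Lemma \ref{bianchi}, as long as the geodesics $t\mapsto\phi_t(q)$ stay in $\OO$, they are tangent to $N$ and $\pi$ is parallel along them. The Ricci form $\rho=\alpha\langle J\pi\,\cdot,\cdot\rangle$ is closed and has kernel $N$, so Cartan's formula gives $\phi_t^*\rho=\rho$ at $p$ for $t\in I$. Since $R(\cdot,\dot\gamma)=0$, the Jacobi field $d\phi_t(x)$ is the parallel translate of $x+t\nabla_xT$. Evaluating $\phi_t^*\rho=\rho$ on $P_p$ therefore gives
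\begin{equation}\label{volume}
\alpha(\gamma(t))\det(\Id+tC)=\alpha(p)\neq0\qquad\text{for }t\in I.
\end{equation}
At a finite endpoint of $I$ the left side would tend to zero. Hence $I=\R$, and $C$ has no nonzero real eigenvalue.

Suppose that $Cx\neq0$. As $P_p$ is a complex line, $(a+bJ)Cx=x$ for some $a,b\in\R$. Replacing $T$ by $(a+bJ)T$ then produces the eigenvalue $1$, which is impossible. So $C=0$. Together with Lemma \ref{bianchi} and \eqref{volume}, this proves the lemma.
\end{proof}

The leaves of $N$ are thus complete, flat, and totally geodesic. Since $\OO$ need not be simply connected, more is needed to identify them with $\CC^{n-1}$. For this we carry $N$ across the flat points. The guiding picture is that two nonparallel complex hyperplanes in $\CC^n$ meet, so a curve joining them can be shrunk by homotheties toward a common point.

\begin{proposition}\label{across}
Parallel translation along any piecewise smooth curve in $M$ with endpoints in $\OO$ carries $N$ to $N$.
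\end{proposition}

\begin{proof}
For such a curve $c:[0,1]\to M$, let $\ell(c)$ be its length, $\tau_c$ its parallel translation, and $\theta(c)\leq1$ the operator norm of the complex linear map $\pi\tau_c:N_{c(0)}\to P_{c(1)}$. Then $\theta$ is subadditive under concatenation, and it vanishes on curves in $\OO$ by Lemma \ref{parallel}. If $\theta(c)>0$, put $r(c)=\ell(c)/\theta(c)\geq\ell(c)$.

Suppose that $\theta(c_0)>0$. Let $r_0=r(c_0)$, and let $K$ be the compact set of points within $10r_0$ of $c_0$. Fix $\epsilon>0$ such that $16\epsilon r_0^2\leq1$ and $|\alpha|\geq\epsilon$ at both ends of $c_0$. Call $c$ \textit{admissible} if $|\alpha|\geq\epsilon$ at both ends, $\theta(c)>0$, and $r(c)\leq r_0$. An admissible curve passes through a zero of $\alpha$. By uniform continuity, the lengths of admissible curves in $K$ therefore have a positive lower bound. We contradict this by alternating two operations.
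\vskip 5pt

\noindent\textit{Cutting. An admissible curve $c$ has an admissible subarc $b$ with $r(b)\leq r(c)$ on which $|\alpha|\leq\epsilon$.}

By compactness, only finitely many components of $\{s:|\alpha(c(s))|<\epsilon\}$ contain a zero of $\alpha\circ c$. Let $b_1,\dots,b_m$ be the corresponding closed subarcs. The complementary arcs lie in $\OO$, so $\sum\theta(b_i)\geq\theta(c)$, while $\sum\ell(b_i)\leq\ell(c)$. One of the $b_i$ is thus as required.
\vskip 5pt

\noindent\textit{Shrinking. There is $\delta\in(0,1)$ with the following property. If $b$ is admissible, lies within $8r_0$ of $c_0$, and has $|\alpha|\leq\epsilon$ along it, then some admissible curve $\tilde b$ within $2\delta r(b)$ of $b$ satisfies $r(\tilde b)\leq(1-\delta/4)r(b)$.}

Write $\ell,\theta,r$ for the values at $b$. Let $W$ be the field along $b$ with $W(0)=0$ and $\nabla_sW=-\dot b$, so that $|W|\leq\ell$. As $P_{b(1)}$ is a complex line, there is $y\in N_{b(0)}$ with $\pi\tau_by=-\pi W(1)$ and $|y|\leq\ell/\theta=r$. Adding the parallel extension of $y$ to $W$ gives a field $Z$ with
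$$\nabla_sZ=-\dot b,\qquad |Z|\leq2r,\qquad Z(0),Z(1)\in N.$$
The curves $b_t(s)=\exp(tZ(s))$, $0\leq t\leq1$, lie in $K$. By Lemma \ref{parallel}, their endpoints move along geodesics on which $\alpha$ is constant and $\pi$ is parallel. The Jacobi field $t\mapsto\partial_sb_t$ has initial value $\dot b$ and initial derivative $-\dot b$. Hence $|\partial_sb_t|\leq(1-t+\Lambda t^2)|\dot b|$, where $\Lambda$ depends only on $r_0$ and $\max_K|\alpha|$. So there is $\delta\in(0,1)$, depending only on $K$, $r_0$, and $\epsilon$, such that
$$\ell(b_t)\leq(1-t/2)\ell\quad\text{and}\quad|\alpha|\leq2\epsilon\text{ along }b_t\qquad\text{for }0\leq t\leq\delta.$$
Let $E(s,t)$ be a unit field that is parallel along $s=0$ and along each $b_t$. Then $\nabla_s\nabla_tE=R(\partial_sb_t,\partial_tb_t)E$. Since $\|R(v,w)\|\leq|\alpha||v||w|$, integration in $s$ gives, for $t\leq\delta$,
$$|\nabla_tE(1,t)|\leq2\epsilon\cdot\ell\cdot2r=4\epsilon r^2\theta\leq\theta/4.$$
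Choosing $E(0,0)\in N$ with $|\pi E(1,0)|=\theta$ shows that $\theta(b_\delta)\geq(1-\delta/4)\theta$. As $1-\delta/2\leq(1-\delta/4)^2$, the curve $\tilde b=b_\delta$ is as required.
\vskip 5pt

Starting from $c_0$, cut and shrink repeatedly. The $k$th curve $c_k$ has $r(c_k)\leq(1-\delta/4)^kr_0$. It lies within $\sum_{j\geq0}2\delta(1-\delta/4)^jr_0=8r_0$ of $c_0$, so the process can always be continued. The $c_k$ are admissible curves in $K$ with $\ell(c_k)\leq r(c_k)\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{conclusion}

Two classical theorems finish the argument. By Hawley \cite{haw} and Igusa \cite{igu}, a complete and simply connected K\"ahler manifold of constant holomorphic curvature is $\CC\mathbf P^n$, $\CC^n$, or $\CC\mathbf H^n$, according to the sign of that constant. By de Rham's theorem \cite[Chapter IV, \S6]{kn}, a complete and simply connected Riemannian manifold with a parallel distribution is the product of a leaf of that distribution and a leaf of its orthogonal complement.

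\begin{proof}[Proof of Theorem \ref{main}]
The function $\kappa$ is continuous, since it is the second smallest eigenvalue of each Jacobi operator, counted with multiplicity. Let $n\geq3$. Where $\kappa\neq0$, Theorem \ref{algebraic} gives $\beta=0$, and then \eqref{det} gives $\alpha=0$. Thus $R=4\kappa R_{TM}$ and $\Ric=(d+2)\kappa\,\g$ on the open set $\{\kappa\neq0\}$, and $\kappa$ is locally constant there by the contracted Bianchi identity. Every nonzero level set of $\kappa$ is therefore open and closed, so $\kappa$ is constant.

Now let $n\geq2$ and let $\kappa$ be constant. If $\kappa\neq0$, then $R=4\kappa R_{TM}$, by the preceding paragraph or by Proposition \ref{surface}. This proves (1) and (2).

Let $\kappa=0$. If $\OO$ is empty, then $M$ is flat and $M=\CC\times\CC^{n-1}$. Otherwise fix $p\in\OO$. By Proposition \ref{across}, $N_p$ is invariant under holonomy, and the parallel complex distribution that it generates on $M$ agrees with $N$ on $\OO$. Its leaves are flat, because $R=\alpha R_P$ on $\OO$ and $R=0$ elsewhere. By de Rham's theorem $M=\Sigma\times F$, where $\Sigma$ is a complete surface and $F$ is a complete, simply connected, flat K\"ahler manifold. Hence $F=\CC^{n-1}$. The set $\OO$ is the union of the leaves $\{q\}\times\CC^{n-1}$ over the nonflat points $q\in\Sigma$, which proves (3).
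\end{proof}

\end{document}
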